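\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsubsection}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\ddagger}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
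\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hecke translations and toroidal compactifications]{Hecke Translations and Toroidal Compactifications of Integral Models of Hodge Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G18, 14G35}
\keywords{Shimura varieties; compactifications; Hecke correspondences; monodromy}

\begin{abstract}
We give a short proof of Madapusi Pera's theorem on toroidal compactifications of integral models of Shimura varieties of Hodge type. The monodromy at a boundary point generates a one-parameter group of $\ell$-adic Hecke operators, which acts on the Faltings--Chai chart by roots of unity. This grades every formal branch of the integral model, and a graded branch is determined by its generic fiber. No $p$-adic Hodge theory is used. We also show by examples that the assertions of the theorem about torus torsors and singularities need a hypothesis on the level at $p$.
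\end{abstract}

\maketitle

\section*{Introduction}

\subsubsection*{Integral models}
Let $\iota:(G,X)\hookrightarrow(G^\dd,X^\dd)$ be an embedding of a Shimura datum, with reflex field $E$, into the Siegel datum of a symplectic space $H$. Fix a prime $p$, a place $v\mid p$ of $E$, and a self-dual lattice $H(\Z)$. Let $K^\dd=K^\dd_pK^{\dd,p}$ be a neat open subgroup of $\GSp(H(\wh\Z))$ with $K_p^\dd=\GSp(H(\Z_p))$, and let $K=K_pK^p$ be an open subgroup of $K^\dd\cap G(\Af)$. Normalizing the Siegel moduli scheme over $\Z_{(p)}$ in the Shimura variety $\Sh_K$ gives a model $\Ss_K$ over $\Os_{E,(v)}$.

\subsubsection*{Compactifications}
Let $\Sigma^\dd$ be a smooth, complete, admissible cone decomposition for the Siegel variety, without self-intersections. It determines a Faltings--Chai compactification $\Ss^\dd$ over $\Z_{(p)}$, and it induces a cone decomposition $\Sigma$ for $(G,X,K)$. Let
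\[
\pi:\Ss_K^\Sigma\to\Ss^\dd
\]
be the normalization in $\Sh_K$. The source is normal and proper, and its generic fiber is Pink's compactification $\Sh_K^\Sigma$.

The strata of $\Sh_K^\Sigma$ are indexed by classes of pairs $(\Phi,\sigma)$, consisting of a cusp label representative and a cone. Each is described by a tower of mixed Shimura varieties and a twisted torus embedding. Normalizing the corresponding Siegel schemes in these varieties, we get
\[
\Xi_\Phi\to C_\Phi\to M_\Phi,\qquad \Xi_\Phi\subset\Xi_\Phi(\sigma).
\]
In \cite{MP} the three terms of the tower are called $\Ss_{K_\Phi}$, $\Ss_{\overline K_\Phi}$ and $\Ss_{K_{\Phi,h}}$. The last is a model of a pure Shimura variety, and $C_\Phi$ is projective over it. In characteristic $0$ the first arrow is a torsor under a split torus $\bE_\Phi$.

Write $K_p^\dd(p^r)\subset K_p^\dd$ for the principal congruence subgroup. We call $K$ \textbf{saturated} if, for some $r\geq0$, the group $K_p$ lies in $K_p^\dd(p^r)\cap G(\Q_p)$ and contains all its unipotent elements. We will prove:

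\begin{introthm}\label{main}
\mbox{}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $K$, the complement of $\Ss_K$ in $\Ss_K^\Sigma$ is the support of a relative effective Cartier divisor over $\Os_{E,(v)}$. The stratification of $\Sh_K^\Sigma$ extends to a stratification of $\Ss_K^\Sigma$ with flat normal strata and the same closure relations. The completion along the stratum of $(\Phi,\sigma)$ is canonically the completion of $\Xi_\Phi(\sigma)$ along its closed stratum.
\item Suppose that $K$ is saturated. Then $\Xi_\Phi\to C_\Phi$ is an $\bE_\Phi$-torsor, and $\Xi_\Phi(\sigma)$ is the associated twisted torus embedding. After a suitable refinement of $\Sigma$, each complete local ring of $\Ss_K^\Sigma$ at a geometric point also occurs on $\Ss_K$.
\end{enumerate}
\end{introthm}

In particular, $\Ss_K$ is proper whenever $\Sh_K$ is. This implies Morita's conjecture, as explained in \cite[\S4.1]{MP}.

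\subsubsection*{The level at $p$}
Theorem~\ref{main} is \cite[Theorem 1]{MP} with one correction. That theorem was first stated for $K_p=K_p^\dd\cap G(\Q_p)$, which is the basic example of a saturated level. Its final version asserts (b) for every $K$, and this is false. The detailed form \cite[Theorem 4.1.5]{MP} also has a supplement, part (1), saying that $C_\Phi\to M_\Phi$ is a torsor under an abelian scheme whenever $K_p=K_p^\dd(p^r)\cap G(\Q_p)$. This is not needed for Theorem~\ref{main}, and it too fails in the stated generality.

\begin{introthm}\label{examples}
\mbox{}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $p=2$ there is a modular curve with $\Ss_K$ regular and $\Ss_K^\Sigma$ not regular.
\item For every $p$ there are data for which $\Xi_\Phi\to C_\Phi$ is not an $\bE_\Phi$-torsor.
\item For every $p$ there are data with $K_p=K_p^\dd\cap G(\Q_p)$ for which the abelian scheme acting on the generic fiber of $C_\Phi$ does not extend over $M_\Phi$.
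\end{enumerate}
\end{introthm}

Every $K$ has a saturated open normal subgroup, so $\Ss_K^\Sigma$ is always a finite quotient of a space to which Theorem~\ref{main}(b) applies. At an arbitrary level we show that the torsor property is equivalent to the freeness of the torus action. We do not classify the levels where the action is free, or those where the supplement holds.

\subsubsection*{The main difficulty}
Near a Siegel stratum, $\Ss_K^\Sigma$ is given by a finite algebra $B$ over a ring resembling $\Z_p[[q]]$. The theory in characteristic $0$ only describes its base change to $\Q_p[[q]]$. This base change kills $\Z_p[[q]]/(q-p)$, and it does not distinguish the covers defined by $\sqrt{p+q}$ and $\sqrt p$. One has to exclude both phenomena.

In the PEL case Lan does so with degeneration data \cite{Lan16}. For Hodge type, \cite{MP} constructs crystalline tensors at the boundary, proves a rationality theorem for them, and descends a reduction of structure group. That argument uses absolute Hodge cycles, logarithmic Dieudonn\'e theory, $p$-adic comparison isomorphisms and rigid analytic period maps. It is the only earlier proof that we know. The recent extensions to abelian type \cite{Wu,MW} take the theorem as an input.

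\subsubsection*{Ingredients for the proof}
Neither phenomenon can occur if the substitutions $q\mapsto\zeta q$, for $\zeta\in\mu_{\ell^\infty}$, lift to $B$. Indeed, $B$ is then a product of weight spaces, and the base change just inverts $p$ in each of them (\ref{weights}).

To produce the lifts, take any discrete valuation centered on the boundary. It defines a cocharacter $\nu$ of the Siegel torus. Its $\ell$-adic monodromy operator $N_\nu$ lies in the Lie algebra of $G$, because Galois groups act through $K$. The elements $\exp(tN_\nu)$, $t\in\Q_\ell$, are therefore Hecke operators for $G$. On the Siegel chart they act as the translations by $\nu(\mu_{\ell^\infty})$, and this gives the lifts (\ref{hecke}).

Section~\ref{sec:background} states what we use from Pink and from Faltings--Chai. Section~\ref{sec:local} carries out the argument just described, and Section~\ref{sec:strata} deduces Theorem~\ref{main}. No result of \cite{MP} is used. The appendix, which is independent of the rest, proves Theorem~\ref{examples}.

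The formulation of the theorem, and the plan of comparing the normalization with Pink's charts, are due to Madapusi Pera. Section~\ref{sec:strata} borrows three further ideas from \cite{MP}: testing for units by monodromy (done there crystallinely, in \S3.6), dividing the period map of a $1$-motif (\S3.7), and comparing singularities by Artin approximation (\S4.1). Arranging smoothness of $\Sigma$ by refining $\Sigma^\dd$ is credited there to H\"ormann. Unipotent $\ell$-adic monodromy in the Mumford--Tate group is a standard tool for Morita's conjecture; see Paugam \cite{Pau}. The idea of letting Hecke operators act on the formal neighborhood of a cusp, so as to constrain Hecke-stable subvarieties, comes from Chai's work on Hecke orbits \cite{Cha}.

\section*{Conventions}

\begin{enumerate}[itemsep=0.05in]
\item We regard Shimura varieties as $\Q$-schemes. Our normalizations then live over $\Os_E\otimes\Z_{(p)}$, and those of the introduction are their localizations at $v$.
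\item We fix a prime $\ell\neq p$ and set $\Lambda=\Z_{(p)}[\mu_{\ell^\infty}]$. This ring is ind-\'etale and Galois over $\Z_{(p)}$. It is a semilocal Dedekind domain of characteristic $0$, hence excellent. We fix a surjective homomorphism $e:\Q_\ell\to\mu_{\ell^\infty}(\Lambda)$ with kernel $\Z_\ell$. The sequence $(e(\ell^{-m}))_m$ trivializes $\Z_\ell(1)$ over $\Lambda$.
\item Actions of $\Q_\ell$ are actions of the abstract group. This group is divisible, so it has no proper subgroup of finite index, and \emph{it acts trivially on every finite set}.
\item $T_\ell$ and $V_\ell$ denote $\ell$-adic Tate modules, and $\wh V$ the rational adelic Tate module.
\end{enumerate}

\section{Background on toroidal compactifications}\label{sec:background}

\subsection{Characteristic $0$}

\subsubsection{}
A cusp label representative $\Phi=(P,X^+,g)$ determines subgroups $W_\Phi\subset Q_\Phi\subset G$, with $W_\Phi$ the vector group of weight $-2$. It also determines the level $K_\Phi=Q_\Phi(\Af)\cap gKg^{-1}$ and the tower $\Xi_{\Phi,\Q}\to C_{\Phi,\Q}\to M_{\Phi,\Q}$. Here $\Xi_{\Phi,\Q}$ is the mixed Shimura variety for $Q_\Phi$ of level $K_\Phi$. Suppressing a Tate twist, the cocharacter lattice of $\bE_\Phi$ is
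\[
\bB_\Phi=W_\Phi(\Q)\cap gKg^{-1}.
\]
A cone $\sigma\subset W_\Phi(\mathbb R)$, with relative interior $\sigma^\circ$, gives a twisted torus embedding $\Xi_\Phi(\sigma)_\Q$. A superscript $\dd$ marks the corresponding Siegel objects.

\subsubsection{}\label{pink}
We use the following results of Pink \cite[6.25, Ch.~7, 12.4]{Pink} and Harris \cite[\S3]{Har}.
\begin{enumerate}[label=(P\arabic*),itemsep=0.04in]
\item $\Sh_K^\Sigma$ has finitely many strata $Z(\Upsilon)$, indexed by a poset of classes $\Upsilon=[(\Phi,\sigma)]$. The closure of $Z(\Upsilon)$ is the union of the $Z(\Upsilon')$ with $\Upsilon'\preccurlyeq\Upsilon$.
\item The completion of $\Sh_K^\Sigma$ along $Z(\Upsilon)$ is canonically that of $\Xi_\Phi(\sigma)_\Q$ along its closed stratum. (No quotient intervenes, since $K$ is neat and the center of $G$ has no infinite arithmetic subgroup.)
\item Each $(\Phi,\sigma)$ has an image $\iota_*(\Phi,\sigma)=(\Phi^\dd,\sigma^\dd)$, with
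\[
W_\Phi=Q_\Phi\cap W^\dd,\qquad \sigma=\sigma^\dd\cap W_\Phi(\mathbb R),\qquad\sigma^\circ\subset\sigma^{\dd,\circ}.
\]
The maps from $\Sh_K^\Sigma$, from $\Xi_\Phi(\sigma)_\Q$ and from the terms of the tower to their Siegel counterparts are finite. They are compatible with the torus actions and with (P2). The preimage of the closed stratum of $\Xi^\dd(\sigma^\dd)_\Q$ is the closed stratum. The preimage of $Z(\Upsilon^\dd)$ is the union of the $Z(\Upsilon)$ with $\iota_*\Upsilon=\Upsilon^\dd$, and each of these is open and closed in it.
\end{enumerate}

\subsection{The Siegel case}\label{siegel}
The facts in this subsection are from \cite[III.7, IV.5--6]{FC}; see also \cite[\S\S6.2--6.3, Theorem 6.4.1.1]{Lan13}. Their compatibility with the analytic theory, and hence with (P2), is the main theorem of \cite{Lan12}.

\subsubsection{}\label{charts}
The Siegel tower has a smooth model $\Xi^\dd\to C^\dd\to M^\dd$ over $\Z_{(p)}$. The first arrow is an $\bE^\dd$-torsor and the second is projective. There are a lattice $\X$, an extension $J$ of an abelian scheme by $T=\Hom(\X,\Gm)$ over $C^\dd$, and a principally polarized $1$-motif
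\[
\Qs=[\X\xrightarrow{u}J]
\]
over $\Xi^\dd$. In characteristic $0$ it has a level structure, which is a $K^\dd_{\Phi^\dd}$-orbit of trivializations $\eta:H(\Af)\xrightarrow{\sim}\wh V\Qs$.

The lattice $\bB^\dd$ has finite prime-to-$p$ index in the group of $\Z$-valued symmetric bilinear forms on $\X$. Thus $\nu\in\bB^\dd$ and $x\in\X$ give a cocharacter $\nu_x=\nu(x,\cdot)$ of $T$. Translation by $\nu(z)\in\bE^\dd$ multiplies $u(x)$ by $\nu_x(z)$.

At principal level $n$, in characteristic $0$, a level structure amounts to a trivialization of $J[n]$ together with an extension $u_n:\frac1n\X\to J$ of $u$, subject to compatibilities. The cocharacters are then the $n\Z$-valued forms. The torus fixes the trivialization and acts on $u_n$ by the same formula. The generic fiber of $\Xi^\dd$ is a quotient of these charts for sufficiently divisible $n$.

\subsubsection{}\label{FC}
The space $\Ss^\dd$ is smooth and proper, and its boundary is a Cartier divisor. It is stratified by models $\Zs(\Upsilon^\dd)$ of the $Z(\Upsilon^\dd)$. The isomorphism (P2) extends to the completions of $\Ss^\dd$ and $\Xi^\dd(\sigma^\dd)$. Different representatives of $\Upsilon^\dd$ give compatibly isomorphic charts.

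Let $\Spec A\subset\Xi^\dd(\sigma^\dd)$ be the preimage of an affine open of $C^\dd$. Let $I$ be the ideal of the closed stratum, and $\wh A$ the $I$-adic completion. The formal isomorphism comes from a flat map $\Spec\wh A\to\Ss^\dd$. The stratifications of $\Ss^\dd$ and of $\Xi^\dd(\sigma^\dd)$ have the same pullback to $\Spec\wh A$.

Over the open stratum of $\Spec\wh A$, the universal abelian scheme $\As$ is obtained from $\Qs$ by Mumford's construction. This construction is functorial for homomorphisms, and it commutes with duality and with adic base change. It gives a functorial identification $\wh V\As=\wh V\Qs$ in characteristic $0$. If $\eta$ represents the level structure of $\Qs$, then that of $\As$ is $\eta gK^\dd$.

\subsection{Monodromy and torsion translations}

\subsubsection{}
For $\nu\in\bB^\dd$, let $N_\nu$ be the endomorphism
\[
T_\ell\Qs\to\X\otimes\Z_\ell\xrightarrow{\ \nu\ }T_\ell T\to T_\ell\Qs
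\]
over $\Xi^\dd\otimes\Lambda$. Its square is zero. A level structure carries it to a nonzero multiple of $\nu\in\Lie W^\dd$. For $t\in\Q_\ell$ we let $1+tN_\nu$ act on $\wh V\Qs$ through the factor at $\ell$.

Let $L$ be a discretely valued field of characteristic $0$, with uniformizer $\varpi$, whose valuation ring $\Os_L$ is a $\Lambda$-algebra. Suppose that $w\in\Xi^\dd(L)$ lies over a point of $C^\dd(\Os_L)$. Then $w=\nu(\varpi)w_0$ for a unique $\nu\in\bB^\dd$ and $w_0\in\Xi^\dd(\Os_L)$. We write $\nu=\ord(w)$.

\begin{lem}\label{kummer}
\mbox{}
\begin{enumerate}
\item Some element of $\Gal(\overline L/L)$ acts on $T_\ell\Qs_w$ as $1+N_{\ord(w)}$.
\item Fix $\nu\in\bB^\dd$, and let $\tau_t$ be translation by $\nu(e(t))$ on $\Xi^\dd\otimes\Lambda$. There is a quasi-isogeny $f_t:\Qs\to\tau_t^*\Qs$ that preserves polarizations and commutes with $N_\nu$. If $\eta$ represents the level structure at a geometric point $w$ of characteristic $0$, then $f_t(1+tN_\nu)\eta$ represents the one at $\tau_tw$.
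\end{enumerate}
\end{lem}

\begin{proof}
At a geometric point of characteristic $0$, the splittings of $\wh V\Qs\to\X\otimes\Af$ correspond to the homomorphisms $u_\infty:\X\otimes\Q\to J$ that agree with $u$ on a subgroup of finite index in $\X$. Composing a splitting with $1+tN_\nu$ has the effect
\begin{equation}\label{shift}
u_\infty(x/n)\longmapsto\nu_x(e(t/n))\,u_\infty(x/n)\qquad(x\in\X,\ n\geq1).
\end{equation}

For (1), put $\nu=\ord(w)$ and take $u_\infty(x/n)=\nu_x(\varpi^{1/n})\,u_{0,\infty}(x/n)$, where $u_{0,\infty}$ extends the map $\X\to J(\Os_L)$ given by $w_0$. Multiplication by $\ell$ is finite \'etale on $J$, so inertia fixes $T_\ell J$ and every $u_{0,\infty}(x/\ell^m)$. Now choose an element of inertia that multiplies $\varpi^{1/\ell^m}$ by $e(\ell^{-m})$ for all $m$.

For (2), choose $m\geq 0$ with $\ell^mt\in\Z_\ell$. Then $u$ and $\tau_t^*u$ agree on $\ell^m\X$, so $[\ell^m\X\to J]$ maps by isogenies to both $\Qs$ and $\tau_t^*\Qs$. The resulting quasi-isogeny $f_t$ is the identity on $J$ and on $\X\otimes\Q$. Hence it commutes with $N_\nu$. It preserves polarizations, since these are determined by their graded pieces.

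The representative $\eta$ is given by a trivialization of $\wh VJ$ and a splitting $u_\infty=(u_n)_n$. The points $(n\nu)(e(t/n))$ are compatible lifts of $\nu(e(t))$ to the tori of principal level $n$. By (\ref{charts}) they fix the trivialization of $\wh VJ$ and change $u_\infty$ as in \eqref{shift}. This is the last assertion.
\end{proof}

\section{The local structure at the boundary}\label{sec:local}

\subsection{Homogeneous algebras}

\subsubsection{}
In this subsection $A=\bigoplus_{n\geq0}A_n$ is any finitely generated graded $\Lambda$-algebra, $I=A_{>0}$, and $\wh A$ is the $I$-adic completion. Let $t\in\Q_\ell$ act on $A_n$ by $e(nt)$. For a finite $\wh A$-algebra $R$, put
\[
\wt R=\varprojlim_j\,(R/I^jR)[1/p].
\]
We say that $R$ is \textbf{homogeneous} if it is reduced, has no $p$-torsion, and admits an action of $\Q_\ell$ compatible with the one on $\wh A$. Given such an action and $s\in\Q_\ell$, let $R_s\subset R$ be the eigenspace for the character $t\mapsto e(st)$.

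A reduced finite algebra over a noetherian ring has only finitely many automorphisms. Indeed, it embeds in a finite product of fields, so a monic polynomial has only finitely many roots in it.

\begin{lem}\label{weights}
Let $R$ and $R'$ be homogeneous.
\begin{enumerate}
\item We have $R=\prod_sR_s$ and $\wt R=\prod_sR_s[1/p]$. In particular $R\subset\wt R$. If $R$ is a domain, then $\Spec\wt R$ is nonempty and connected.
\item Suppose that $R$ and $R'$ are normal and that $\wt R$ is reduced. Then every isomorphism $\phi:\wt R\to\wt R'$ of $\wh A$-algebras carries $R$ onto $R'$.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $\Z_\ell$ acts on $R$ by $\wh A$-algebra automorphisms, so some $\ell^m\Z_\ell$ acts trivially. The $A_0$-module $R/I^jR$ is finite. The image of the group ring $A_0[\Q_\ell]$ in its endomorphism ring is therefore a finite commutative $A_0$-algebra, and so a finite product of connected rings. In a connected $\Lambda$-algebra every $\ell$-power root of unity comes from $\Lambda$, and distinct ones differ by a unit. Thus $R/I^jR$ is a finite direct sum of eigenspaces, for characters $t\mapsto e(st)$. We call $s$ the weight.

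Let $S$ be the finite set of weights of $R/IR$. The weights of $I^jR/I^{j+1}R$ lie in $S+\Z_{\geq j}$, so any given weight occurs for only finitely many $j$. The weight $s$ part of $R/I^jR$ is therefore constant for large $j$, with value $R_s$. Passing to the limit, before or after inverting $p$, gives the two product formulas. The finitely many idempotents of $\wt R$ are fixed by $\Q_\ell$, so they lie in $R_0[1/p]$. This proves (1).

For (2), let $\wt A$ be the $I$-adic completion of $A[1/p]$. By continuity $\phi$ is $\wt A$-linear. The pairs $(t,\alpha)$, with $\alpha$ an automorphism of $\wt R$ lifting the action of $t$ on $\wt A$, form an extension of $\Q_\ell$ by a finite group. The actions on $R$ and $R'$ give two splittings of this extension. Their images are divisible and of finite index, so they coincide. Hence $\phi$ is equivariant. It thus respects the product decompositions, and $\phi(R_s)\subset R'_s[1/p]$. The elements of $\phi(R_s)$ are integral over $\wh A$, so they lie in the normal ring $R'$. By symmetry $\phi(R_s)=R'_s$ for all $s$.
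\end{proof}

\subsection{Hecke operators along the boundary}

\subsubsection{}\label{setup}
Fix a Siegel label $\Upsilon^\dd=[(\Phi^\dd,\sigma^\dd)]$ with $\sigma^\dd\neq0$. Take $A$ and $I$ as in (\ref{FC}), and extend scalars to $\Lambda$ before completing. Every $\nu\in\bB^\dd\cap\sigma^{\dd,\circ}$ defines a grading of $A$ with $A_{>0}=I$. The associated action of $\Q_\ell$ is by the translations $\tau_t$ of (\ref{kummer}). Define finite $\wh A$-algebras $B$ and $D$ by
\[
\Spec B=\Spec\wh A\times_{\Ss^\dd}\Ss_K^\Sigma,\qquad
\Spec D=\Spec\wh A\times_{\Xi^\dd(\sigma^\dd)}\coprod_{\iota_*[(\Phi,\sigma)]=\Upsilon^\dd}\Xi_\Phi(\sigma).
\]
Their completions at maximal ideals are complete local rings of normal spaces that are flat and of finite type over $\Lambda$. So $B$ and $D$ are finite products of normal domains of characteristic $0$. We call these domains \textbf{branches}.

The rings $\wt B$ and $\wt D$ describe the corresponding completions of the generic fibers. They are normal, and (P2) and (P3) give an isomorphism of $\wh A$-algebras
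\[
\phi:\wt B\xrightarrow{\sim}\wt D.
\]

Let $Y\subset\Spec B$ be the preimage of $\Sh_K$. It is dense, by flatness. An \textbf{arc} on a branch $R$ of $B$ is an injection $R\to\Os_L$ into a discrete valuation ring that sends $I$ into the maximal ideal. An arc gives a point $w\in\Xi^\dd(L)$ that specializes into the closed stratum. Its \textbf{order} $\ord(w)$ therefore lies in $\bB^\dd\cap\sigma^{\dd,\circ}$.

Every branch has an arc. Indeed, $IR$ is a nonzero proper ideal, and a noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field.

\begin{prp}\label{hecke}
Let $\nu$ be the order of an arc on a branch $R$ of $B$. Then $R$ is homogeneous for the grading defined by $\nu$.
\end{prp}

\begin{proof}
Let $\Sh$ be the Shimura variety of $(G,X)$ at infinite level. It is a $K$-torsor over $\Sh_K$, and its map to the Siegel variety of infinite level is $G(\Af)$-equivariant. A geometric point of the latter is a polarized abelian variety up to isogeny with a trivialization of $\wh V$, and the group acts by changing the trivialization \cite[\S4]{Del}.

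Put $Y_\infty=Y\times_{\Sh_K}\Sh$. A geometric point of $Y_\infty$ is a pair $(w,y)$, with $w$ in $\Spec\wh A$ and $y$ in $\Sh$. It gives a representative
\[
\eta:H(\Af)\xrightarrow{\sim}\wh V\As_w=\wh V\Qs_w
\]
of the level structure of $\As_w$. Replacing $y$ by $yk$, for $k\in K$, replaces $\eta$ by $\eta k$. The spaces $\eta(\Lie G_{\Q_\ell})\eta^{-1}$ therefore form a lisse subsheaf $\mathfrak g\subset\End(V_\ell\Qs)$ on $Y$. The locus $Y^\nu$ where the section $N_\nu$ lies in $\mathfrak g$ is open and closed in $Y$.

The generic point of the arc is an $L$-point of $Y$. Its Galois group permutes the lifts to $Y_\infty$, so it acts on the Tate module through $\eta K\eta^{-1}$. By (\ref{kummer})(1), the unipotent element $\eta^{-1}(1+N_\nu)\eta$ lies in $G(\Q_\ell)$. Taking its logarithm, we see that $Y^\nu$ contains $Y\cap\Spec R$.

Let $Y^\nu_\infty$ be the preimage of $Y^\nu$ in $Y_\infty$. For $t\in\Q_\ell$ we have on it the continuous function
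\[
h_t=\eta^{-1}(1+tN_\nu)\eta=\exp(t\,\eta^{-1}N_\nu\eta)\in G(\Q_\ell).
\]
The coset $h_tK$ is locally constant, so
\[
(w,y)\longmapsto(\tau_tw,\ yh_tK)
\]
is a morphism $Y^\nu_\infty\to\Spec\wh A\times\Sh_K$. Replacing $y$ by $yk$ replaces $h_t$ by $k^{-1}h_tk$, so this morphism descends to a morphism $\rho_t$ on $Y^\nu$.

We claim that the $\rho_t$ define an action of $\Q_\ell$ on $Y^\nu$. As $Y^\nu$ is reduced, this can be checked on geometric points. The image of $yh_t$ in the Siegel variety is $\As_w$ with the trivialization $\eta h_t=(1+tN_\nu)\eta$. Mumford's construction turns $f_t$ into a quasi-isogeny $\As_w\to\As_{\tau_tw}$ that preserves polarizations. By (\ref{kummer})(2), the trivialization $\eta'=f_t\eta h_t$ represents the level structure of $\As_{\tau_tw}$. So $(\tau_tw,yh_t)$ is a point of $Y_\infty$, and its trivialization is $\eta'$. Since $f_t$ commutes with $N_\nu$, we have $\eta'^{-1}N_\nu\eta'=\eta^{-1}N_\nu\eta$. The new point thus lies in $Y_\infty^\nu$, and every $h_{t'}$ takes the same value there as at $(w,y)$. The claim now follows from $h_th_{t'}=h_{t+t'}$.

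The integral closure of $\wh A$ in the ring of functions on $Y^\nu$ is a product of branches of $B$, among them $R$. The group $\Q_\ell$ acts on this product compatibly with its action on $\wh A$, and it preserves each of the finitely many factors.
\end{proof}

\subsection{Comparison with the boundary charts}

\begin{thm}\label{local}
The maps $B\to\wt B$ and $D\to\wt D$ are injective, and $\phi(B)=D$. The same holds without the extension of scalars to $\Lambda$.
\end{thm}

\begin{proof}
Every branch of $B$ is homogeneous for some $\nu$, by (\ref{hecke}). The torus $\bE_\Phi$ acts on the normalization $\Xi_\Phi(\sigma)$, because $\bE_\Phi\times\Xi_\Phi(\sigma)$ is normal. So a branch of $D$ belonging to $(\Phi,\sigma)$ is homogeneous for \emph{every} $\nu\in\bB_\Phi\cap\sigma^\circ$.

Now (\ref{weights})(1) gives the injectivity. It also shows that the branches of $B$ and of $D$ correspond bijectively to the connected components of $\Spec\wt B$ and of $\Spec\wt D$. Thus $\phi$ pairs each branch $R$ of $B$ with a branch $R'$ of $D$, so that $\phi(\wt R)=\wt R'$.

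It remains to find one grading that serves both. Suppose that $R'$ belongs to $(\Phi,\sigma)$. The ring $\wt R$ is a normal domain, and $I\wt R$ is a nonzero proper ideal. Embed $\wt R$ in a discrete valuation ring $\Os_L$ whose maximal ideal contains $I\wt R$. This gives an arc on $R$, of some order $\nu$. Through $\phi$, the arc lifts to an $\Os_L$-point of the twisted torus embedding $\Xi_\Phi(\sigma)_\Q$, centered on the closed stratum. Therefore $\nu\in\bB_\Phi\cap\sigma^\circ$. Both $R$ and $R'$ are homogeneous for this $\nu$, and (\ref{weights})(2) gives $\phi(R)=R'$.

For the last assertion, take invariants under $\Gal(\Lambda/\Z_{(p)})$. This recovers the rings over $\Z_{(p)}$ modulo each $I^j$, and it commutes with inverse limits.
\end{proof}

\section{The compactification and its stratification}\label{sec:strata}

\subsection{The strata}

\subsubsection{}
For a label $\Upsilon$, let $\Zs(\Upsilon)$ be the normalization of $\Zs(\iota_*\Upsilon)$ in $Z(\Upsilon)$. By construction it is normal and flat over $\Z_{(p)}$.

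\begin{thm}\label{strata}
Let $K$ be arbitrary, and let $\Upsilon=[(\Phi,\sigma)]$.
\begin{enumerate}
\item $\Zs(\Upsilon)$ is locally closed in $\Ss_K^\Sigma$, and $\Ss_K^\Sigma=\bigsqcup_\Upsilon\Zs(\Upsilon)$.
\item $\Zs(\Upsilon)$ is also the reduced preimage in $\Xi_\Phi(\sigma)$ of the closed Siegel stratum. The isomorphism \textup{(P2)} extends uniquely to the completions of $\Ss_K^\Sigma$ and $\Xi_\Phi(\sigma)$ along $\Zs(\Upsilon)$.
\item The closure of $\Zs(\Upsilon)$ is $\bigsqcup_{\Upsilon'\preccurlyeq\Upsilon}\Zs(\Upsilon')$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Spec P\subset\Xi_\Phi(\sigma)$ be the preimage of a chart $\Spec A$ over $\Z_{(p)}$. Grade both rings by some $\nu\in\bB_\Phi\cap\sigma^\circ$. The degrees of $P$ are nonnegative, since this is so after inverting $p$. The quotient $P/IP$ is finite over $A_0$, so its degrees are bounded, and $\sqrt{IP}=P_{>0}$. The ring $P/P_{>0}=P_0$ is normal and flat over $\Z_{(p)}$, being the degree zero part of $P$. It is finite over $A_0=A/I$, and its generic fiber gives the closed stratum of $\Xi_\Phi(\sigma)_\Q$. This proves the first sentence of (2).

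The isomorphisms of (\ref{local}) are determined by $\phi$, so they glue as the chart varies. They identify the completion of $\Ss_K^\Sigma$ along $\pi^{-1}\Zs(\Upsilon^\dd)$ with the disjoint union, over $\iota_*\Upsilon=\Upsilon^\dd$, of the completions of the $\Xi_\Phi(\sigma)$ along the $\Zs(\Upsilon)$. When $\sigma^\dd=0$ this identification holds by definition. This proves (2), and (1) follows by passing to the underlying reduced spaces.

In (3), one inclusion follows from (P1) and the flatness of the strata. For the other, let $z\in\Zs(\Upsilon')$ lie in the closure of $Z(\Upsilon)$. If the cone of $\Upsilon'$ is zero, then $\Zs(\Upsilon')$ is open and $\Upsilon'=\Upsilon$. Otherwise choose a chart for $\iota_*\Upsilon'$ as in (\ref{setup}), and a branch $R$ of $B$ such that $\Spec R/IR$ has a point over $z$. By (2), all of $\Spec R/IR$ maps into $\Zs(\Upsilon')$.

By flatness, the preimage of $Z(\Upsilon)$ in $\Spec R$ is nonempty. Let $\mathfrak q$ be a generic point of it. By (P3), $\mathfrak q$ is one of the finitely many generic points of the preimage of $Z(\iota_*\Upsilon)$. The latter preimage is stable under the action of $\Q_\ell$ from (\ref{hecke}), since by (\ref{FC}) it is pulled back from toric strata. Hence $\mathfrak q$ is fixed, and $R/\mathfrak q$ is a homogeneous domain. By (\ref{weights})(1), the ring $(R/(\mathfrak q+IR))[1/p]$ is nonzero. So the closure of $Z(\Upsilon)$ meets $Z(\Upsilon')$, and $\Upsilon'\preccurlyeq\Upsilon$ by (P1).
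\end{proof}

\subsection{The torus action}

\subsubsection{}\label{shrink}
We can shrink $K^{\dd,p}$ so that $K^{\dd,p}\cap G(\Af^p)=K^p$: take the product of $K^p$ with a small open normal subgroup. The new Siegel schemes are finite over the old ones, so $\Ss_K$, $\Xi_\Phi$, $\Xi_\Phi(\sigma)$ and $C_\Phi$ do not change. After this step $\bB_\Phi$ has $p$-power index in $\bB^\dd\cap W_\Phi(\Q)$. If $K$ is saturated, with $r$ as in the definition, then
\begin{equation}\label{lattice}
\bB_\Phi=p^r\bigl(\bB^\dd\cap W_\Phi(\Q)\bigr).
\end{equation}

\begin{prp}\label{torsor}
For every $K$, the scheme $C_\Phi$ is the affine quotient of $\Xi_\Phi$ by $\bE_\Phi$, and the stabilizers lie in a finite subgroup scheme of $p$-power order. The map $\Xi_\Phi\to C_\Phi$ is a torsor if and only if the action is free. In that case $\Xi_\Phi(\sigma)$ is the associated twisted torus embedding. The action is free if $K$ is saturated.
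\end{prp}

\begin{proof}
Shrink $K^\dd$ as in (\ref{shrink}). Work over an affine open of $C^\dd$ on which $\Xi^\dd$ is trivial, with monomial coordinates $q^\chi$ indexed by the characters of $\bE^\dd$. Write $C_\Phi=\Spec R$ and $\Xi_\Phi=\Spec P$. The ring of invariants $P_0$ satisfies $R\subset P_0\subset R[1/p]$.

Suppose that $\chi$ is trivial on $\bE_\Phi$, so that $q^\chi\in R[1/p]^\times$. Let $\Os_L$ be the strict henselization of $R$ at a prime of height one. By Hilbert's Theorem 90, the $L$-point of $C_\Phi$ lifts to some $w\in\Xi_\Phi(L)$. Under a level structure, $\Gal(\overline L/L)$ acts on $\wh V\Qs_w$ through $K_\Phi$. So (\ref{kummer})(1) shows that $\ord(w)$ lies in $\Lie Q_\Phi\cap\Lie W^\dd=\Lie W_\Phi$. The valuation of $q^\chi$ is then $\langle\chi,\ord(w)\rangle=0$. As $R$ is normal, $q^\chi\in R$.

Any element of $P_0$ is integral over the coordinate ring of $\Xi^\dd$. The invariant part of its equation has coefficients in $R$, by the last paragraph. Hence $P_0=R$. A diagonalizable group acting freely on an affine scheme makes it a torsor over the spectrum of the invariants \cite[VIII, 5.1]{SGA3}, and this gives the criterion. The associated twisted torus embedding is then normal and finite over $\Xi^\dd(\sigma^\dd)$, because $\sigma=\sigma^\dd\cap W_\Phi(\mathbb R)$. It therefore equals $\Xi_\Phi(\sigma)$.

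Since $\bE^\dd$ acts freely on $\Xi^\dd$, all stabilizers lie in the kernel of $\bE_\Phi\to\bE^\dd$. This kernel has $p$-power order by (\ref{shrink}).

Suppose that $K$ is saturated. As $K_p\subset K_p^\dd(p^r)$, the generic fiber of $\Xi_\Phi$ carries an extension $u_{p^r}:p^{-r}\X\to J$ of $u$. Multiplication by $p^r$ is finite on $J$, so $u_{p^r}$ extends over the normal scheme $\Xi_\Phi$. By (\ref{charts}), $\bE_\Phi$ translates $u_{p^r}$ through the homomorphism $\bE_\Phi\to\Hom(p^{-r}\X,T)$. All stabilizers lie in the kernel of this homomorphism as well. By \eqref{lattice}, this kernel has order prime to $p$. So the stabilizers are trivial.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The boundary divisor of $\Ss^\dd$ pulls back to an effective Cartier divisor supported on $\Ss_K^\Sigma\setminus\Ss_K$. It has no embedded points, since $\Ss_K^\Sigma$ is normal. Its support is a union of flat strata, so its generic points have characteristic $0$. It is therefore flat. Together with (\ref{strata}) and (\ref{torsor}), this proves everything except the assertion about local rings. For that, assume that $K$ is saturated.

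We first make $\Sigma$ smooth. Shrink $K^\dd$ as in (\ref{shrink}). Modulo equivalence, the cones of $\Sigma^\dd$ form a finite conical polyhedral complex, and the cones of $\Sigma$ define finitely many rational subcones of it. Subdivide the complex so that these become subcomplexes, and subdivide again to make it smooth \cite[I.2, II.2]{KKMS}. Every cone of the new induced decomposition is then a cone of the new Siegel decomposition. It is thus smooth for $\bB^\dd\cap W_\Phi(\Q)$, and hence for $\bB_\Phi$ by \eqref{lattice}. By (\ref{torsor}), each $\Xi_\Phi(\sigma)\to C_\Phi$ is now smooth, and $\Xi_\Phi$ is dense in every fiber.

Let $z$ be a closed point of $\Ss_K^\Sigma$, and let $f$ be a local equation of the boundary. By (\ref{strata})(2), the complete local ring at $z$ is that of a point of some $\Xi_\Phi(\sigma)$. By (\ref{FC}), the zero locus of $f$ in its spectrum is the toric boundary. So $f$ does not vanish identically on the completed fiber over $C_\Phi$, and this is already visible modulo some power of the maximal ideal. Artin approximation \cite[\S2]{Art} gives a common \'etale neighborhood $U$ of the two points that induces the given isomorphism modulo that power. After shrinking $U$, the open set $U_f$ is dense in every fiber of $U\to C_\Phi$, and there is an \'etale $C_\Phi$-morphism $U\to\mathbb A^d_{C_\Phi}$.

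Let $x$ be any geometric point of $U$, and pass to the strict henselization of $C_\Phi$ at its image. The image of $U_f$ in $\mathbb A^d$ is open and meets the closed fiber. The residue field is infinite, so translation by a suitable section of $\mathbb A^d$ moves the image of $x$ into this open set. The strict henselization of $U$ at $x$ is therefore isomorphic to one of $U_f$, and $U_f$ is \'etale over $\Ss_K$. The neighborhoods $U$ cover $\Ss_K^\Sigma$, so completing these local rings finishes the proof.
\end{proof}

\appendix

\section{Three examples}

The three subsections prove Theorem~\ref{examples}. The first two contradict the descent of torus torsors to arbitrary level in \cite[\S3.7]{MP}. The third contradicts the extension lemma for abelian subschemes in \cite[\S A.3]{MP}.

\subsection{A singular cusp}
Let $p=2$ and $G=G^\dd=\GL_2$, and let $K^\dd$ be the principal congruence subgroup of level $3$. The group $\GL_2(\Z_2)$ has the sign character of $\GL_2(\mathbb F_2)\simeq S_3$. It also has the character $\chi_8\circ\det$, where $\chi_8$ corresponds to $\Q(\sqrt2)$. These define the double covers obtained by extracting a square root of the discriminant $\Delta$ and of $2$. Let $K\subset K^\dd$ be the kernel of their product. (This subgroup is familiar from $2$-adic Galois images of elliptic curves \cite{DD}.) Then $\Sh_K$ is the cover
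\[
y^2=2\Delta,\qquad y\in\omega^{\otimes6}.
\]

Away from the cusps $\Delta$ is invertible and the base is smooth over $\Z_{(2)}$. The equation is Eisenstein there, so $\Ss_K$ is regular. At a cusp with Tate parameter $q^3$ we have $\Delta=q^3\prod_n(1-q^{3n})^{24}$, which is $q$ times a square. So the complete local ring of $\Ss_K^\Sigma$ at a geometric cusp of characteristic $2$ is
\[
W(\overline{\mathbb F}_2)[[q,z]]/(z^2-2q).
\]
Indeed, this two-dimensional hypersurface has an isolated singularity, and so it is normal. It is not regular, and $\Sigma$ has no proper refinement. This proves (a).

In the same way, $\Xi_\Phi$ is given by $z^2=2q$ with $q$ invertible. Its special fiber is not reduced, whereas $C_\Phi$ is \'etale over $\Z_{(2)}$. This proves (b) for $p=2$.

\subsection{Odd primes}
Let $p$ be odd. Let $k_0$ be an imaginary quadratic field in which $p$ splits, and put $k=k_0(\mu_p)$. There are two places $v,\bar v$ of $k$ over $p$, and $k_v=\Q_p(\mu_p)$. Let $F$ be the maximal unramified extension of $k_v$, and let $\varpi$ be a uniformizer of $k_v$. Choose the CM type of $k$ that meets the decomposition group $\Gal(k/k_0)$ in the identity alone, and let $S$ be its Mumford--Tate torus. The reflex field has completion $k_v$ at $v$, and the $v$-component of the reflex norm $k_v^\times\to S(\Q_p)$ is the identity.

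Let $K_{S,p}$ consist of the elements of the maximal compact subgroup of $S(\Q_p)$ whose multiplier is $1$ modulo $p$. It contains the reflex norms of all units. So the Shimura variety of $S$ at this level splits completely over $F$. By local class field theory, some character $\chi:K_{S,p}\to\Z/p\Z$ defines the cover $F(\varpi^{1/p})$ over each of its points.

Take $G=\GL_2\times_{\Gm}S$, acting on $H=\Q^2\oplus k$. Since $k_v$ and $k_{\bar v}$ are dual isotropic subspaces, $k$ has a self-dual lattice whose $p$-adic completion is stable under $K_{S,p}$. Add $\Z^2$ to get $H(\Z)$. Take a small principal level away from $p$, and put
\[
K_p=\Bigl\{(g,s)\in G(\Q_p)\cap(\GL_2(\Z_p)\times K_{S,p}):\ g\equiv\begin{pmatrix}1&\chi(s)\\0&1\end{pmatrix}\bmod p\Bigr\}.
\]
At the standard cusp $Q_\Phi=\mathbb G_a\rtimes S$, and $C_{\Phi,\Q}$ is the Shimura variety of $S$. The group $K_{\Phi,p}$ is the kernel of $(b,s)\mapsto b-\chi(s)$ on $\Z_p\rtimes K_{S,p}$. The character $b\bmod p$ defines the Kummer cover of the torus coordinate $q$. Over each $\Os_F$-point of $C_\Phi$, the scheme $\Xi_\Phi$ is therefore the normalization of $\Os_F[q^{\pm1}]$ in a cover $z^p=\varpi^aq$ with $p\nmid a$. Its special fiber has multiplicity $p$. This completes (b).

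\subsection{An abelian scheme that does not extend}
Let $p$ be any prime. Let $L_1$ be the standard symplectic lattice of rank $4$, and let $L_2$ be its image under the symplectic matrix $\operatorname{diag}(p,1,1,p^{-1})$. Then $L_1\cap L_2$ has type $(1,p)$ and has index $p$ in each $L_i$. Adding a hyperbolic plane $\Z a\oplus\Z b$ gives two self-dual lattices in a symplectic space $H_0$ of dimension $6$. Let $H(\Z)$ be their direct sum, and embed $G=\GSp(H_0)$ diagonally. Let $K^\dd$ be principal of level $N\geq3$ prime to $p$, and put $K=K^\dd\cap G(\Af)$.

Let $\Phi$ be the cusp given by the line $\Q a$ and $g=1$. Then $M_{\Phi,\Q}$ is a Siegel threefold. The abelian scheme $A$ acting on $C_{\Phi,\Q}$ is the surface attached to the lattice $N(L_1\cap L_2)\simeq L_1\cap L_2$. It has isogenies of degree $p$ to the principally polarized surfaces $A_1$ and $A_2$ attached to $L_1$ and $L_2$. The product $A_1\times A_2$ defines the finite map $M_\Phi\to M^\dd$.

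Suppose that $A$ extends to an abelian scheme over $M_\Phi$. Homomorphisms of abelian schemes extend over a normal base \cite[I.2.7]{FC}. Hence the product decomposition of $A_1\times A_2$ extends, and so do the two isogenies.

Let $A_0$ be a supersingular abelian surface over $\overline{\mathbb F}_p$ that is not superspecial. There are infinitely many of these. Each has a unique subgroup scheme of order $p$, and the quotient is superspecial \cite{Oort}. In particular $A_0$ has a polarization of degree $p^2$. The polarized surface lifts to a discrete valuation ring of characteristic $0$ \cite{NO}. After a finite extension, the generic fiber of the lift is a fiber of $A$, since it has type $(1,p)$. The corresponding fiber of $A_1\times A_2$ has good reduction. So the point specializes to some $x\in M_\Phi(\overline{\mathbb F}_p)$, and $A_x\simeq A_0$.

Both $A_{1,x}$ and $A_{2,x}$ are quotients of $A_0$ by a subgroup of order $p$, so they are superspecial. But $M^\dd$ has only finitely many superspecial points, and $M_\Phi$ is finite over it. This leaves finitely many possibilities for $x$, and hence for $A_0$. The contradiction proves (c).

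\end{document}
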